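# Kapitza's Law in Layered Conductors beyond the Relaxation-Time Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The resistance across the layers of a quasi-two-dimensional conductor, in a magnetic field parallel to the layers, is obtained from the kinetic equation with the full elastic collision integral. The electron spectrum is of general form, and the scattering probability may have a forward peak of any width and monotonic shape. The linear growth of the resistance is established with its exact coefficient and with an error bound uniform in the scattering law. The coefficient contains only the geometry of the Fermi surface. The extent of the linear range, however, depends on the collisions and is found explicitly. For a corrugation $\eta$ it may end anywhere from $\Omega\tau\sim1$ to $\Omega\tau\sim\eta^{-3/2}$, whereas the $\tau$-approximation gives $\eta^{-1/2}$. Matching upper and lower bounds are proved for all fields. For smooth disorder uncorrelated between the layers, the whole field dependence is found in closed form.

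## CONTENTS

1. Introduction
2. Kinetic Equation
3. Linear Magnetoresistance
4. Resistance in an Arbitrary Field
5. Smooth Disorder in Uncorrelated Layers

Conclusion

References

## 1. INTRODUCTION

Organic charge-transfer salts, layered oxides and superlattices conduct far better along the layers than across them. If the interlayer motion is coherent, the energy of their charge carriers is

$$\varepsilon(\mathbf p)=\sum_{n\ge0}\varepsilon_n(p_x,p_y)\cos\frac{anp_z}{\hbar},\tag{1.1}$$

where $a$ is the layer spacing and the terms with $n\ge1$ are of relative order $\eta\ll1$.

In a magnetic field parallel to the layers, such a conductor shows the linear growth of resistance known as Kapitza's law. Kirichenko, Kolesnichenko and Peschansky [1] found, in the $\tau$-approximation and up to numerical factors,

$$\sigma_{zz}\sim\sigma_0\,\eta^2\gamma^2(\gamma^2+\eta)^{-1/2},\qquad\gamma=1/\Omega\tau\ll1.\tag{1.2}$$

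Here $\sigma_0$ is the in-plane conductivity and $\Omega$ is the frequency at which an electron crosses the Brillouin zone. The resistance is thus linear for $1\ll\Omega\tau\ll\eta^{-1/2}$ and quadratic beyond. It is argued in [1] that a true collision integral would change only factors of order unity.

The linear law was also derived by Lebed and Bagmet [2]. Schofield and Cooper [3] solved the $\tau$-approximation exactly for a parabolic in-plane spectrum, and Moses and McKenzie [4] proposed to measure $\eta$ by the crossover to the quadratic law. Recent work on anisotropic spectra retains this approximation [5]. Smith and McKenzie [6] considered a general elastic collision integral on a circular cylinder, and found a collision-independent slope when $\Omega$ exceeds the total collision frequency. Their calculation is of lowest order in $\eta$, so it cannot show where the linear law ends.

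Below, the collision integral and the finite corrugation are treated together. The results are the linear law (4.4), its upper boundary (3.2), the two-sided estimate (4.5) and the closed formula (5.5). They confirm Equation (1.2) for short-range scatterers and show that otherwise it can be wrong by a power of $\eta$, in either direction.

Several ideas are borrowed. The sensitivity of magnetoresistance to small-angle scattering is known for ordinary metals [7] and lateral superlattices [8]. For a diffusion operator, a collision-independent plateau and the exponent $3/2$ are known in plasma theory [9, 10]. The trial function of Section 3 is a discrete version of the resonant-layer solution used there (cf. [11]), and that of Section 5 follows quasilinear theory [12]. The norms and the spectral representation of Section 2.2 come from the theory of convective diffusion [13, 14].

## 2. KINETIC EQUATION

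Let $\mathbf H$ point along the $y$-axis and put $z=ap_z/\hbar$. We write the Fermi surface as $p_x=p_FX$, $p_y=p_FY$, where

$$X=X_0(\phi)+\eta X_1(\phi,z),\qquad Y=Y_0(\phi)+\eta Y_1(\phi,z).\tag{2.1}$$

All functions are smooth and $2\pi$-periodic, with derivatives bounded as $\eta\to0$. The contour $(X_0,Y_0)$ need not be convex.

The zeros $\phi_j$ of $Y_0'$, where the in-plane velocity is collinear with $\mathbf H$, are the *reference points*. We assume that the curvature of the contour is nonzero at each of them. At one of them at least, the amplitude of $\partial_zY_1$ is assumed to stay bounded away from zero.

On the Fermi surface $\mathbf v\,dS/v=\partial_\phi\mathbf p\times\partial_z\mathbf p\;d\phi\,dz$. Therefore

$$[\mathbf v\times\mathbf H]\frac{\partial\psi}{\partial\mathbf p}\frac{dS}{v}=H\{p_y,\psi\}\,d\phi\,dz,\qquad\{f,g\}=\partial_\phi f\,\partial_zg-\partial_zf\,\partial_\phi g.$$

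After constant factors are absorbed in $\psi_i$, the linearized kinetic equation becomes

$$(\hat L+\hat W)\psi_i=s_i,\qquad\hat L\psi=\Omega\{Y,\psi\},\qquad\mathbf s=(\partial_\phi Y,\,-\partial_\phi X,\,\{X,Y\}).\tag{2.2}$$

Here $\Omega=|e|Hap_F/c\hbar m^*$, and $m^*$ is the cyclotron mass of the contour. The sign of $\hat L$ does not affect $\rho_{zz}$. No expansion in $\eta$ has been made, so closed and self-intersecting orbits are included. The conductivity is

$$\sigma_{ik}=\frac{e^2a\,b_ib_k}{\pi\hbar^4m^*}S_{ik},\qquad S_{ik}=\langle s_i\psi_k\rangle,\tag{2.3}$$

where $b_x=b_y=p_F\hbar/a$, $b_z=p_F^2$, and the brackets denote the mean over $\phi$ and $z$.

The collision integral is

$$\hat W\psi=\iint_{-\pi}^{\pi}U(\phi,\alpha,\zeta)\,W_0(\alpha,\zeta)\,[\psi(\phi,z)-\psi(\phi+\alpha,z+\zeta)]\,d\alpha\,d\zeta.\tag{2.4}$$

The function $W_0\ge0$ describes the forward peak. It is bounded, even in each argument, and non-increasing in $|\alpha|$ and in $|\zeta|$. Otherwise it is arbitrary and may depend on $\eta$.

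The factor $U$ describes the anisotropy. It is symmetric in the initial and final states, even in $\zeta$, and bounded below by a positive constant. The functions $\partial_\phi^kU$ and $\partial_\phi^k\partial_\alpha U$ are bounded for every $k\ge0$. The choice $W_0=\text{const}$ thus covers all smooth positive probabilities of this symmetry.

### 2.1 Relaxation Frequencies

Introduce

$$\Lambda(M)=\iint W_0\min(1,M^2\alpha^2),\qquad\frac1\tau=\iint W_0\min(1,\zeta^2),\qquad\mu(M)=\Lambda(M)+\frac1\tau.\tag{2.5}$$

Here $\Lambda(M)$ is the rate of escape from an angular interval $1/M$, while $\tau$ and $\tau_\parallel=1/\Lambda(1)$ are the transport times across and along the layers. We shall often use the fact that both $\Lambda(M)$ and $M^2/\Lambda(M)$ are non-decreasing. The last assumption is

$$\tau\lesssim\tau_\parallel\ll\tau/\eta^2.\tag{2.6}$$

The sign $\lesssim$ denotes an inequality up to a constant, $\asymp$ a two-sided inequality of this kind, and $\ll$ an inequality with a sufficiently small constant. Constants may depend on the Fermi surface and on the bounds for $U$ and $\tau/\tau_\parallel$. *They do not depend on $W_0$, $\eta$ or $H$.*

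The operator $\hat W$ multiplies $e^{im\phi+inz}$ by

$$\nu_{mn}(\phi)=\iint UW_0\,(1-e^{im\alpha}\cos n\zeta).$$

Let $\lambda_{mn}$ be this quantity for $U=1$. At fixed $\zeta$, the function $W_0$ is a positive superposition of uniform distributions on intervals $|\alpha|<\alpha_0$. For one such distribution put $x=\sin(m\alpha_0)/m\alpha_0\in[-\frac14,1]$ and $y=\cos n\zeta$. Then

$$\tfrac15(2-x-y)\le1-xy\le2-x-y,\qquad1-x\asymp\min(1,m^2\alpha_0^2).$$

Integrating over the superposition, and treating $\zeta$ in the same way, we find

$$\lambda_{m0}\asymp\Lambda(m),\qquad\mu(m)\lesssim\lambda_{mn}\lesssim\Lambda(m)+n^2/\tau\quad(n\ne0).\tag{2.7}$$

We shall also need, for every $k\ge0$,

$$\operatorname{Re}\nu_{mn}\asymp\lambda_{mn},\qquad|\partial_\phi^k\nu_{mn}|\lesssim\lambda_{mn},\qquad|\partial_\phi^k(\nu_{mn}-\nu_{m-1,n})|\lesssim\frac{\Lambda(m)}m\quad(m\ge1).\tag{2.8}$$

The estimates for the real part are immediate. The imaginary part involves only the part of $U$ that is odd in $\alpha$, so it is $\lesssim\iint W_0|\alpha\sin m\alpha|\le\pi\Lambda(m)$.

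For the difference, consider the mean of $U(e^{-i\alpha}-1)e^{im\alpha}$ over $|\alpha|<\alpha_0$. It is $O(m\alpha_0^2)$ because the term linear in $\alpha$ drops out, and it is $O(1/m)$ by integration by parts. Hence it is $\lesssim\min(1,m^2\alpha_0^2)/m$, as required. The same arguments apply to $\partial_\phi^kU$.

### 2.2 The Dissipation Function

Define $\|f\|^2=\langle\bar f\hat Wf\rangle$ and, for $\langle r\rangle=0$, the dual norm $\|r\|_*^2=\langle\bar r\hat W^{-1}r\rangle$. The first is half the mean of $\iint UW_0|f(\phi,z)-f(\phi+\alpha,z+\zeta)|^2$. Since $U\asymp1$, in terms of Fourier coefficients

$$\|f\|^2\asymp\sum\lambda_{mn}|f_{mn}|^2,\qquad\|r\|_*^2\asymp\sum|r_{mn}|^2/\lambda_{mn}.\tag{2.9}$$

On functions of zero mean, $\hat W$ is bounded and $\hat W\gtrsim1/\tau_\parallel$, while $\hat L$ is anti-Hermitian. The equation $(\hat L+\hat W)\psi=r$ therefore has a unique solution of zero mean. The quantity $N(r)=\|\psi\|$ is a norm, and for real $r$ we have $N^2(r)=\langle r\psi\rangle$. In particular, $S_{zz}=N^2(s_z)$. Moreover,

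$$N(r)\le\|r\|_*,\qquad N(\hat Lf)\le\|f\|.\tag{2.10}$$

The first is the Schwarz inequality. For the second, multiply $\hat L(\psi-f)+\hat W\psi=0$ by $\psi-f$, which gives $\|\psi\|^2=\langle f\hat W\psi\rangle$.

Suppose now that a real trial function satisfies $(\hat L+\hat W)\Phi=s+r$, with $\langle s\Phi\rangle\ge0$. Then $\|\Phi\|=N(s+r)$ and $\|\Phi\|^2=\langle s\Phi\rangle+\langle r\Phi\rangle$. Thus $\|\Phi\|$ differs by at most $\|r\|_*$ from both $N(s)$ and $\langle s\Phi\rangle^{1/2}$, and

$$\big|N(s)-\langle s\Phi\rangle^{1/2}\big|\le2\|r\|_*.\tag{2.11}$$

The spectral decomposition of the anti-Hermitian operator $\hat W^{-1/2}\hat L\hat W^{-1/2}/\Omega$ gives

$$S_{zz}=\int\frac{dP(t)}{1+\Omega^2t^2},\tag{2.12}$$

with a positive measure independent of the field. Hence $S_{zz}$ never increases with $\Omega$, and $\Omega^2S_{zz}$ never decreases.

Finally, replace the kernel by any symmetric one whose ratio to it lies between $1/\kappa$ and $\kappa$. Then $S'_{ik}-S_{ik}=\langle\psi_i(-H)(\hat W-\hat W')\psi'_k\rangle$, so

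$$|S'_{ik}-S_{ik}|\le(\kappa^{1/2}-\kappa^{-1/2})(S_{ii}S'_{kk})^{1/2}.$$

The relative corrections of order $\eta$ that the corrugation introduces into Equation (2.4) therefore do not affect the results below.

## 3. LINEAR MAGNETORESISTANCE

At an angular distance $1/M$ from a reference point, an electron crosses the zone with a frequency of order $\Omega/M$. For $\gamma\ll1$ we define $M$ by equating this to the relaxation frequency:

$$\Omega=M\mu(M).\tag{3.1}$$

Since $\mu(M)\lesssim M^2/\tau$, we have $M\gtrsim\gamma^{-1/3}$.

The second parameter of the problem will be $\xi(M)=\eta^2M^4\mu(M)/\Lambda(M)$. It increases strictly with $M$, and for $M\ge1$ it satisfies $\eta^2M^4\le\xi(M)\le M^4\xi(1)$, where $\xi(1)\ll1$. The equation $\xi(M_*)=1$ therefore has a single root, with $1\ll M_*\le\eta^{-1/2}$. It defines the field $\Omega_*$:

$$\boxed{\;\eta^2M_*^4\Big[1+\frac1{\tau\Lambda(M_*)}\Big]=1,\qquad\Omega_*=M_*\Big[\Lambda(M_*)+\frac1\tau\Big].\;}\tag{3.2}$$

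For $\Omega\le\Omega_*$, the monotonicity of $M^2/\Lambda$ and $M^2/\mu$ gives

$$\xi(M)=\frac{\eta^2\Omega M^3}{\Lambda(M)}\le\frac{\Omega M}{\Omega_*M_*}\le\Big(\frac\Omega{\Omega_*}\Big)^{4/3}.\tag{3.3}$$

We split the operator and the source as

$$\hat L=\hat L_0+\hat L_1,\qquad\hat L_0=\Omega Y_0'\partial_z,\qquad\hat L_1=\eta\Omega\{Y_1,\cdot\},$$

$$s_z=\eta s+\eta^2\{X_1,Y_1\},\qquad s=X_0'\partial_zY_1-Y_0'\partial_zX_1=\sum_{n\ne0}s_n(\phi)e^{inz}.$$

### 3.1 Distribution near the Reference Points

Consider one harmonic $e^{inz}$ with $n\ne0$. Constants in this subsection may grow as powers of $|n|$. This is harmless, since $s_n$ and its derivatives decrease faster than any power.

Measure $\phi$ from $\phi_j$ and put $\omega=\Omega|nY_0''(0)|$. Let $nY_0''(0)<0$; the other sign follows by complex conjugation. The relation

$$i\Omega nY_0'(\phi)=\omega(1-e^{i\phi})\,u(\phi)$$

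defines a smooth function $u$, equal to unity at this reference point and to zero at the others. Omitting the index $n$, set

$$\chi=\sum_{m\ge0}\chi_me^{im\phi},\qquad\chi_m=\frac1\omega\prod_{k=0}^m\Big(1+\frac{\nu_k(0)}\omega\Big)^{-1}.\tag{3.4}$$

With $\chi_{-1}=0$, these coefficients satisfy $\omega(\chi_m-\chi_{m-1})+\nu_m(0)\chi_m=\delta_{m0}$. No factor of the product exceeds unity in modulus, and $\operatorname{Re}\nu_k\gtrsim\Omega/M$ for $k\ge M$. Therefore

$$|\chi_m|\lesssim\Omega^{-1}e^{-2\beta m/M},\qquad\beta\asymp1/|n|.\tag{3.5}$$

The recurrence gives the exact relation

$$(\hat L_0+\hat W)\chi=u+r,\qquad r=\sum_{m\ge0}[\nu_m(\phi)-u(\phi)\nu_m(0)]\,\chi_me^{im\phi}.$$

The bracket vanishes at $\phi=0$, so it equals $(1-e^{i\phi})q_m(\phi)$, where $q_m$ obeys the last two bounds of Equation (2.8). Summation by parts gives

$$r=\sum_{m\ge0}r_m(\phi)e^{im\phi},\qquad r_m=(q_m-q_{m-1})\chi_{m-1}+q_m(\chi_m-\chi_{m-1}).$$

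Using the recurrence, Equation (3.5) and $\mu(m)\le(1+m^2/M^2)\,\Omega/M$, we obtain

$$|\partial_\phi^kr_m|\lesssim\frac{\mu(m)}{\Omega(1+m)}\,e^{-\beta m/M}.$$

Expand each $r_m(\phi)$ in harmonics $e^{ik\phi}$. A shift of $m$ by $k$ changes $\mu(m)$ by a factor $\lesssim1+k^2$, whereas the expansion coefficients fall off faster than any power of $k$. Equation (2.9) and the triangle inequality then give

$$\|r\|_*^2\lesssim\sum_m\frac{\mu(m)e^{-2\beta m/M}}{\Omega^2(1+m)^2}\lesssim\frac1{\Omega^2}\sum_m\min\Big\{\frac1\tau,\frac{\mu(M)}{(1+m)^2}\Big\}\lesssim\frac1\Omega\Big(\frac\gamma M\Big)^{1/2}\lesssim\frac{\gamma^{2/3}}\Omega.\tag{3.6}$$

We now restore the index $j$ and take $\Phi=\sum_{n\ne0}\Phi_ne^{inz}$, with

$$\Phi_n=\sum_js_n(\phi_j)\chi^{(j)}+f_n,\qquad f_n=\frac{s_n-\sum_js_n(\phi_j)u^{(j)}}{i\Omega nY_0'}.\tag{3.7}$$

The numerator of $f_n$ vanishes at every reference point. Hence $f_n$ is smooth and of order $1/\Omega$, and $\|\hat Wf_n\|_*^2=\|f_n\|^2\lesssim\gamma/\Omega$. Summing over $n$, we have

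$$\|(\hat L_0+\hat W)\Phi-s\|_*^2\lesssim\gamma^{2/3}/\Omega.\tag{3.8}$$

To evaluate $\langle s\Phi\rangle$, note that

$$|\chi_m-1/\omega|\le\omega^{-2}\sum_{k\le m}|\nu_k(0)|\lesssim\gamma(1+m)^3/\Omega.$$

Since $s$ is smooth, all $\chi_m$ may be replaced by $1/\omega$, with a total error $O(\gamma/\Omega)$. The formula $\sum_{m\ge0}e^{im\phi}=\pi\delta(\phi)+\text{P.V.}\,(1-e^{i\phi})^{-1}$ then turns $\Phi_n$ into

$$\sum_j\frac\pi{\omega_j}s_n(\phi_j)\,\delta(\phi-\phi_j)+\text{P.V.}\,\frac{s_n}{i\Omega nY_0'}.$$

The principal value contributes an imaginary number to $\langle\bar s_n\Phi_n\rangle$, which cancels between $n$ and $-n$. Denoting the harmonics of $Y_1$ by $Y_{1n}$, we are left with

$$\langle s\Phi\rangle=\frac{A+O(\gamma)}\Omega,\qquad A=\frac12\sum_j\frac{X_0'(\phi_j)^2}{|Y_0''(\phi_j)|}\sum_n|n|\,|Y_{1n}(\phi_j)|^2.\tag{3.9}$$

### 3.2 Bending of the Orbits

It remains to estimate $\hat L_1\Phi$. By Equations (3.5) and (3.7), $|\Phi_{mn}|\le C_n\Omega^{-1}(1+|m|/M)^{-3}$, with rapidly decreasing $C_n$.

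The harmonic $e^{ik\phi+ik'z}$ of $Y_1$ carries $\Phi_{mn}$ into the harmonic $(m+k,n+k')$ with the factor $k'm-kn$. This factor vanishes if the new harmonic is $(0,0)$. In all other cases

$$\lambda_{m+k,n+k'}\gtrsim\Lambda(\max\{1,|m+k|\})\ge\Lambda(1+|m|)/(2+|k|)^2.$$

The sums over $k$, $k'$ and $n$ converge rapidly. Since $x^2/\Lambda(x)\le\max(x^2,M^2)/\Lambda(M)$, we find

$$\|\hat L_1\Phi\|_*^2\lesssim\eta^2\sum_m\frac{(1+|m|)^2}{\Lambda(1+|m|)}\Big(1+\frac{|m|}M\Big)^{-6}\lesssim\frac{\eta^2M^3}{\Lambda(M)}=\frac{\xi(M)}\Omega.\tag{3.10}$$

The remaining part of the source obeys the same bound, because $\|\eta\{X_1,Y_1\}\|_*^2\lesssim\eta^2/\Lambda(1)\le\eta^2M^2/\Lambda(M)$.

Substituting Equations (3.8)–(3.10) and (3.3) into Equation (2.11), we obtain for $1/\tau\ll\Omega\ll\Omega_*$

$$S_{zz}=\frac{\eta^2A}\Omega\Big[1+O\Big(\gamma^{1/3}+(\Omega/\Omega_*)^{2/3}\Big)\Big].\tag{3.11}$$

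## 4. RESISTANCE IN AN ARBITRARY FIELD

### 4.1 Strong Fields

We now show that the linear law does end at $\Omega_*$. If $\hat Lh=0$, then $\Omega s_z=-\hat L(X-h)$, and Equation (2.10) gives

$$\Omega^2S_{zz}\le\|X-h\|^2.\tag{4.1}$$

Put $\delta=1/M_*$, so that $\eta\le\delta^2\ll1$. For any $g(\phi)$ with two bounded derivatives we shall construct a function $h$ such that

$$\hat Lh=0,\qquad\|g-h\|^2\lesssim\eta^2\Omega_*=\delta^3\Lambda(M_*)\le\delta/\tau_\parallel.\tag{4.2}$$

The equality here is Equation (3.2).

Let $d$ be the distance from $\phi$ to the nearest reference point, and let $K$ be a large constant. With a smooth cutoff, change $g$ into a function $\tilde g$ equal to $g(\phi_j)$ for $d\le K\delta$ and to $g$ for $d\ge2K\delta$. Then $|\tilde g'|\lesssim1$ and $|\tilde g''|\lesssim1/d$.

For $d\ge K\delta/2$ we have $|Y_0'|\asymp d$. The equation $Y_0(\tilde\phi)=Y(\phi,z)$ then has a root $\tilde\phi$ within $d/4$ of $\phi$, and implicit differentiation gives

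$$|\tilde\phi-\phi|+|\partial_z\tilde\phi|\lesssim\eta/d,\qquad|\partial_\phi\tilde\phi-1|\lesssim\eta/d^2.$$

Set $h=\tilde g(\tilde\phi)$ in this region and $h=g(\phi_j)$ for $d\le3K\delta/4$. The two definitions agree where they overlap. Locally $h$ is a function of $Y$, so $\hat Lh=0$.

The difference $f_1=g-\tilde g$ is independent of $z$, and $\langle f_1^2+\delta^2f_1'^2\rangle\lesssim\delta^3$. Since $\Lambda(m)\le\Lambda(M_*)(1+m^2\delta^2)$, we have $\|f_1\|^2\lesssim\delta^3\Lambda(M_*)$.

The difference $f_2=\tilde g-h$ vanishes for $d\le3K\delta/4$. Elsewhere $|f_2|+|\partial_zf_2|\lesssim\eta/d$ and $|\partial_\phi f_2|\lesssim\eta/d^2$. Hence

$$\|f_2\|^2\lesssim\mu(M_*)\big\langle f_2^2+(\partial_zf_2)^2+\delta^2(\partial_\phi f_2)^2\big\rangle\lesssim\mu(M_*)\,\eta^2/\delta=\eta^2\Omega_*.$$

This proves Equation (4.2). Taking $g=X_0$ and noting that $\|\eta X_1\|^2\lesssim\eta^2/\tau$, we conclude that $\Omega^2S_{zz}\lesssim\eta^2\Omega_*$ in every field.

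### 4.2 The Hall Field

To pass to the resistance we must invert the conductivity tensor. Let $l$ be any direction in the layers, write $s_l=s^{(0)}(\phi)+O(\eta)$, and put $g=\hat W^{-1}s^{(0)}$. By Equation (2.9), $\|g\|^2\asymp\tau_\parallel$.

Differentiating $\hat Wg=s^{(0)}$ produces operators with the symmetric kernels $W_0\partial_\phi^kU$, whose moduli are $\lesssim UW_0$. By induction $\|\partial_\phi^kg\|^2\lesssim\tau_\parallel$. Since $\hat W\gtrsim1/\tau_\parallel$, all derivatives of $g/\tau_\parallel$ are bounded. Equation (4.2) then supplies a function $h$ with

$$\hat Lh=0,\qquad\|f\|^2\lesssim\delta\tau_\parallel,\qquad f=\hat W^{-1}s_l-h.$$

The $O(\eta)$ part of $s_l$ has squared dual norm $\lesssim\eta^2\tau_\parallel$ and is included in this bound.

Now $(\hat L+\hat W)(\psi_l-h)=\hat Wf$. It follows that $\|\psi_l-h\|\le\|f\|$, and so $S_{ll}=\|\psi_l\|^2\asymp\tau_\parallel$. As this holds for every $l$, the inverse of the in-plane block of $S_{ik}$ is $O(1/\tau_\parallel)$.

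Further, $\langle s_zh\rangle=\langle X\hat Lh\rangle/\Omega=0$. Hence $S_{zl}=\langle\psi_z(-H)\hat Wf\rangle$ and $S_{zl}^2\lesssim\delta\tau_\parallel S_{zz}$. The same bound holds for $S_{lz}(H)=S_{zl}(-H)$. Consequently, in every field,

$$\rho_{zz}\sigma_{zz}=1+O(1/M_*).\tag{4.3}$$

### 4.3 Dependence on the Scattering Law

In the range $1/\tau\ll\Omega\ll\Omega_*$ we have $1/M_*\le1/M\lesssim\gamma^{1/3}$. Equations (2.3), (3.11) and (4.3) give

$$\boxed{\;\rho_{zz}=\frac{2\pi\hbar^3H}{|e|c\sum_jR_j\sum_{n\ne0}|n|\,|P_{jn}|^2}\Big[1+O\Big((\Omega\tau)^{-1/3}+(\Omega/\Omega_*)^{2/3}\Big)\Big].\;}\tag{4.4}$$

Here $R_j$ is the radius of curvature of the Fermi contour at a reference point, and $P_{jn}$ are the Fourier coefficients of $p_y(\phi_j,z)$. For the spectrum (1.1), to leading order in $\eta$, $|P_{jn}|=|\varepsilon_{|n|}|/2v$ at that point.

Outside this range we use Equation (2.12). Choose $\Omega_1\asymp1/\tau$ and $\Omega_2\asymp\Omega_*$ so that the error in Equation (3.11) is below $1/2$ between them. Then

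$$\eta^2\tau\asymp S_{zz}(\Omega_1)\le S_{zz}\le\|s_z\|_*^2\lesssim\eta^2\tau+\eta^4\tau_\parallel\lesssim\eta^2\tau\qquad(\Omega\le\Omega_1),$$

$$\eta^2\Omega_*\asymp\Omega_2^2S_{zz}(\Omega_2)\le\Omega^2S_{zz}\lesssim\eta^2\Omega_*\qquad(\Omega\ge\Omega_2).$$

Thus, for all fields,

$$\boxed{\;\frac{\rho_{zz}(H)}{\rho_{zz}(0)}\asymp1+\Omega\tau\Big(1+\frac\Omega{\Omega_*}\Big).\;}\tag{4.5}$$

Solving Equation (3.2) for particular scattering laws gives the following values.

| Scattering | $\tau\Lambda(M)$ for $1\le M\le\eta^{-1/2}$ | $\Omega_*\tau$ |
|---|---|---|
| Short-range centres | $1$ | $\eta^{-1/2}$ |
| Peak of width $\theta$ in both $\alpha$ and $\zeta$ | $\min(M^2,\theta^{-2})$ | $\eta^{-1/2}/(\eta+\theta^2)$ |
| $W_0\propto(\alpha^2+\zeta^2+\eta)^{-1-k/2}$, fixed $0<k<2$ | $M^k$ | $\eta^{-(1+k)/2}$ |
| Width $\theta\gg\eta$ in $\alpha$, no dependence on $\zeta$ | $\min(1,M^2\theta^2)$ | $\min(\theta/\eta,\ \eta^{-1/2})$ |

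The first line reproduces Equation (1.2). For every kernel considered, $\Omega_*\tau\lesssim M_*^3\le\eta^{-3/2}$, and the second line attains this limit for $\theta\le\eta^{1/2}$. The strong-field conductivity is then of order $\sigma_0\eta^{1/2}\gamma^2$, which is $1/\eta$ times the value given by Equation (1.2).

By Equation (4.4), the linear law begins at the transport frequency $1/\tau$, however large the total collision frequency may be. The parallel-field formula of [6] has the total frequency in this place. That formula, however, reduces to the zero-field conductivity only if the two frequencies coincide.

Some restriction on the kernel is necessary. On a circular cylinder with $s_z\propto\sin z$, take isotropic scattering at the rate $1/\tau_0$ together with exact backscattering $\phi\to\phi+\pi$ at the rate $1/\tau_b$. The parts of $\psi$ that are even and odd under this shift relax at the rates $\nu_+=1/\tau_0$ and $\nu_-=\nu_++2/\tau_b$. Eliminating the odd part, we find for $\eta\to0$

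$$S_{zz}\propto\big\langle(\nu_++\Omega^2\cos^2\phi/\nu_-)^{-1}\big\rangle=(\nu_+^2+\Omega^2\nu_+/\nu_-)^{-1/2}.$$

The slope then acquires the collision-dependent factor $(\nu_+/\nu_-)^{1/2}$.

## 5. SMOOTH DISORDER IN UNCORRELATED LAYERS

For the last line of the table the entire curve can be calculated. Take the spectrum

$$\varepsilon=\frac{p_x^2+p_y^2}{2m^*}-\eta\varepsilon_F\cos z,\tag{5.1}$$

for which $X+iY=(1+\eta\cos z)^{1/2}e^{i\phi}$ and $s_z=\frac12\eta\sin z$.

Let $U=1$ and $W_0=W_0(\alpha)$. Denote the total collision frequency by $1/\tau_0$ and the mean square scattering angle by $\theta^2$, so that the in-plane transport time is $\tau_{\rm tr}=2\tau_0/\theta^2$. Assume that

$$\overline{\alpha^4}\lesssim\theta^4,\qquad\eta\ll\theta\ll\eta^{1/2}.$$

During the calculation we put $\tau_0=1$, $D=\theta^2/2$ and $w=\eta/2\theta$. Then $\lambda_{mn}=1$ for $n\ne0$, and

$$0\le Dm^2-\lambda_{m0}\lesssim Dm^2\min(1,m^2\theta^2),\qquad\lambda_{m0}\gtrsim\frac{Dm^2}{1+m^2\theta^2}.\tag{5.2}$$

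The first estimate follows from the expansion of the cosine. The second follows from Equation (2.7) and the Schwarz inequality $\theta^4\le\overline{\alpha^2/(1+m^2\alpha^2)}\cdot\overline{\alpha^2(1+m^2\alpha^2)}$.

Take the trial function $\Phi=V+F(\phi)$, where

$$V=\frac\eta{2Q}(\sin z-\Omega\cos\phi\cos z),\qquad F'=\frac{w^2\Omega\sin\phi}Q,\qquad Q=1+\Omega^2\cos^2\phi+w^2\Omega^2\sin^2\phi.$$

For this function

$$S_1\equiv\langle s_z\Phi\rangle=\frac{\eta^2}8\langle Q^{-1}\rangle=\frac{\eta^2}8\big[(1+\Omega^2)(1+w^2\Omega^2)\big]^{-1/2}.\tag{5.3}$$

Expand $\hat L=\Omega\cos\phi\,\partial_z+\hat L'+\hat L''$. Here

$$\hat L'=\tfrac12\eta\Omega(\cos\phi\cos z\,\partial_z+\sin\phi\sin z\,\partial_\phi),$$

and $\hat L''$ is $\eta^2\Omega$ times the bracket with a smooth function. Direct substitution shows that $(\Omega\cos\phi\,\partial_z+1)V+\hat L'F=s_z$. It also shows that $\hat L'V=DF''+r_2$, where $r_2$ contains only the second harmonic in $z$. The residual is therefore

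$$r=r_2+\hat L''F+\hat L''V+(\hat WF+DF'').$$

Since $Q\ge w^2\Omega^2$ and $|Q'|\le2Q/w$, each of the functions

$$V,\quad\partial_zV,\quad w\,\partial_\phi V,\quad\theta F',\quad w\theta F''$$

is $O(\eta Q^{-1/2})$ and has mean square $O(S_1)$. The first two terms of $r$ contain only harmonics with $n\ne0$, on which $\hat W=1$. For the third term we use $\hat W\gtrsim\theta^2$. By Equation (5.2), the squared dual norm of the fourth is $\lesssim\theta^4\langle F''^2\rangle$. Hence

$$\frac{\|r\|_*}{S_1^{1/2}}\lesssim\frac{\eta\Omega}w+\frac{\eta^2\Omega}\theta+\frac{\eta^2\Omega}{w\theta}+\frac\theta w\lesssim\theta\Omega+\frac{\theta^2}\eta.\tag{5.4}$$

Equation (2.11) now gives $S_{zz}=S_1[1+O(\theta\eta^{-1/2})]$ for $\Omega\le\eta^{-1/2}$.

For $\Omega\ge\eta^{-1/2}$ we have $\Omega^2S_1=(\eta^2/8w)[1+O(\theta^2/\eta)]$. Since $\Omega^2S_{zz}$ does not decrease, the lower bound extends to all such fields.

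For the upper bound, put $x=(1-\eta-Y^2)^{1/2}\operatorname{sign}X$ on the open orbits and $x=0$ on the closed ones. This quantity is conserved, and $0\le X^2-x^2\le2\eta$. In Equation (4.1) take the continuously differentiable function $h=x-w\arctan(x/w)$. For $f=X-h$,

$$\partial_\phi f=-Y\,\frac{w^2+x^2-xX}{x^2+w^2},\qquad\partial_zf=-\frac{\eta\sin z}{2(1+\eta\cos z)}\Big(X+\frac{xY^2}{x^2+w^2}\Big).$$

Let $Q_0=\cos^2\phi+w^2\sin^2\phi$. Up to factors $1+O(\eta/w^2+w^2)$, these derivatives are bounded in modulus by $w^2|\sin\phi|/Q_0$ and $\eta|\sin z\cos\phi|/2Q_0$. To the same accuracy,

$$\Omega^2S_{zz}\le D\langle(\partial_\phi f)^2\rangle+\langle(\partial_zf)^2\rangle\le\frac{\eta^2}8\langle Q_0^{-1}\rangle=\frac{\eta^2}{8w}.$$

The two bounds agree. Using Equation (4.3), with $M_*\asymp\theta/\eta$, and restoring the units, we obtain uniformly in the field

$$\boxed{\;\frac{\rho_{zz}(H)}{\rho_{zz}(0)}=\Big[(1+\Omega^2\tau_0^2)\Big(1+\frac{\eta^2}8\Omega^2\tau_0\tau_{\rm tr}\Big)\Big]^{1/2}\Big[1+O\Big(\frac\eta\theta+\frac\theta{\eta^{1/2}}\Big)\Big].\;}\tag{5.5}$$

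The first factor under the root is the known result of lowest order in $\eta$ [3]. The second arises because the interlayer current, through the Lorentz force, redistributes electrons along the Fermi contour faster than small-angle collisions restore them. Thus the quadratic law sets in at $\eta^{1/2}\Omega\tau_0\ll1$, when an electron cannot yet complete a closed orbit between collisions.

## CONCLUSION

The slope of Kapitza's law and its extent carry different information. For all kernels (2.4) obeying Equation (2.6), the slope is fixed by the curvature and corrugation of the Fermi surface at the reference points. It can therefore be used to study the spectrum without knowing the shape of the scattering probability.

The end of the linear range is fixed by the collisions, through Equation (3.2). The estimate $\eta\sim(\Omega_*\tau)^{-2}$ of the $\tau$-approximation is correct for short-range centres. It would return $\eta^3$ for diffusion over the Fermi surface, and $\eta^2/\theta^2$ for the disorder of Section 5. Conversely, if $\eta$ is known, a single curve of the form (5.5) determines both $\tau_0$ and $\tau_{\rm tr}$.

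The results refer to the quasiclassical kinetic equation with elastic, field-independent scattering. They exclude field directions for which the curvature vanishes at a reference point or the corrugation vanishes at all of them. The coefficient of $H^2$ is found exactly in Section 5, and in the general case to within a bounded factor.
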